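\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Unconditionally mean-square stable Runge--Kutta methods of arbitrary strong order for SDEs with non-Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
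We study stiff It\^o stochastic differential equations (SDEs) whose drift and diffusion satisfy the coupled monotonicity condition. Implicit Euler methods inherit the mean-square contractivity of these equations for every stepsize, but have strong order $\frac12$. The usual implicit Milstein methods lose contractivity already for a linear system in the plane. We show that there is no order barrier. For every $\gamma\in\frac12\N$ we construct derivative-free implicit Runge--Kutta methods of strong order $\gamma$ that are uniquely solvable and mean-square contractive for every stepsize, for all contractive nonlinear systems, with commutative or non-commutative noise. They use the same random increments as the It\^o--Taylor scheme of order $\gamma$. The methods are also B-convergent: the error constant depends on the equation only through the monotonicity constant and moments of the It\^o derivatives of the exact solution. For strictly contractive equations the error bound is uniform in time. We give a scheme of order one in closed form, and apply the theory to three positive scalar models and to a stochastic partial differential equation with transport noise.
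\end{abstract}

\section{Introduction}

Many stochastic differential equations (SDEs) in finance, biology and physics have coefficients that are not globally Lipschitz continuous, and many are stiff. Examples are the $\frac32$-volatility model, the A\"it-Sahalia interest rate model, and spatial discretizations of parabolic equations with transport noise. The Euler--Maruyama method may diverge for super-linear coefficients \cite{HJK}. Tamed and projected explicit methods converge \cite{BIK16,BIK17,KS,SZ}, but they need small steps on stiff problems. The standard structural hypothesis for an equation
\begin{equation}\label{sde}
\dd X_t=f(X_t)\,\dd t+\sum_{j=1}^m g_j(X_t)\,\dd W^j_t,\qquad t\in(0,T],
\end{equation}
of this kind is the coupled monotonicity condition
\begin{equation}\label{mono}
2\langle x-y,f(x)-f(y)\rangle+\sum_{j=1}^m\|g_j(x)-g_j(y)\|^2\le L\|x-y\|^2 .
\end{equation}
It gives $\E\|X_t-X'_t\|^2\le e^{Lt}\,\E\|X_0-X_0'\|^2$ for any two solutions, however large the derivatives of $f$ and $g$ may be. We call a one-step method \emph{mean-square B-stable} if it does not increase this distance, for any stepsize and any equation satisfying \eqref{mono} with $L=0$.

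For ordinary differential equations the corresponding theory is classical. Butcher \cite{Bu} showed that B-stable Runge--Kutta methods exist in every order. Frank, Schneid and Ueberhuber \cite{FSU} introduced B-convergence, meaning error bounds that depend only on $L$ and on derivatives of the exact solution. We refer to \cite[Sections IV.12--IV.15]{HW}.

For SDEs with multiplicative noise, a comparable theory is available for implicit methods of Euler type \cite{HMS02,Hu,BIK16,AK,WWD}, whose strong order is $\frac12$. The difficulties begin at order one. The $\theta$-Milstein methods with $\theta\in[0,1]$ are not unconditionally stable on the scalar linear test equation \cite{Hi,BS}. Unconditional stability on that equation can be restored \cite{HMS13,KKR}, also at weak order two \cite{AVZ}. Reisinger \cite{Re} found an unconditionally stable Milstein scheme for a class of linear parabolic equations by Fourier analysis. Linear systems with several noise terms are studied in \cite{RKVZ}, and an implicit scheme of order two is analyzed under Lipschitz conditions in \cite{CGR}.

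The work closest to ours is that of Wang \cite{Wa}. For the double implicit Milstein methods, introduced for scalar equations in \cite{HMS13}, he proved error bounds for nonlinear systems that involve only the exact solution, and deduced order one. For this, \eqref{mono} is replaced by a stronger inequality that also contains the Milstein coefficients $g_j'g_l$. A condition of this type appears in \cite{BIK17} and again in the recent paper \cite{ZWCC}. None of the double implicit Milstein methods is mean-square B-stable (Remark \ref{rem:milstein}). We know of no mean-square B-stable method of strong order above $\frac12$ for general multiplicative noise.

In this article we show that such methods exist in every order. With stepsize $h$ they have the form
\begin{equation}\label{rk}
\begin{split}
U_i&=Y_n+h\sum_{r=1}^s a^0_{ir}f(U_r)+\sqrt h\sum_{r=1}^s\sum_{j=1}^m a^j_{ir}\,g_j(U_r),\qquad i=1,\dots,s,\\
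Y_{n+1}&=Y_n+h\sum_{i=1}^s\xi^0_{i,n}f(U_i)+\sqrt h\sum_{i=1}^s\sum_{j=1}^m\xi^j_{i,n}\,g_j(U_i).
\end{split}
\end{equation}
The stage equations are implicit in both drift and diffusion, but contain no Brownian increment. The noise enters through the weights $\xi^j_{i,n}$, which are linear combinations of iterated It\^o integrals. The number $s$ of stages and the coefficients do not depend on $h$ or on the equation. The main results are the following.
\begin{enumerate}
\item[(i)] If $L\le0$, the methods are uniquely solvable and mean-square contractive for every $h>0$. The stages can be computed by backward Euler solves, at a linear rate that does not depend on the equation (Theorem \ref{thm:stab}).
\item[(ii)] The mean-square error is bounded by best approximation errors of the exact solution and of its drift and diffusion processes (Theorem \ref{thm:err}). No growth or smoothness condition on $f$ or $g$ is used, and the coefficient $1$ in front of the diffusion term in \eqref{mono} is sufficient.
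\item[(iii)] For every $\gamma\in\frac12\N$ there are such methods that are B-convergent of order $\gamma$ and use only the random increments of the It\^o--Taylor scheme of order $\gamma$. If $L<0$, the error constant is independent of $T$ (Theorem \ref{thm:rate}).
\item[(iv)] A derivative-free Milstein type scheme with $2m$ stages, given in closed form, is mean-square B-stable and has order one (Theorem \ref{thm:one}).
\end{enumerate}

The construction projects the SDE on one time step onto a finite-dimensional space of iterated integrals, and evaluates the projection by a positive cubature rule. This turns It\^o's energy identity into an algebraic identity for the stages. Several ingredients have classical models. Gauss methods are obtained in a similar way from polynomials, and a second diagonal weight is the standard tool for solving their stage equations \cite{HW}. Wiener chaos expansions on each time step were used for linear equations in \cite{LMR}. Our rules are related to cubature on Wiener space \cite{LV}, and we construct them by random sampling as in \cite{Ha}. Randomized nodes for stiff deterministic problems appear in \cite{EJKP}.

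Section \ref{sec:scheme} defines the schemes and Section \ref{sec:stab} treats their solvability and stability. The error bounds are proved in Section \ref{sec:err} and the convergence rates in Section \ref{sec:rate}. Section \ref{sec:app} contains the applications.

\section{SDEs and the proposed schemes}\label{sec:scheme}

Let $H$ be a real separable Hilbert space, for instance $\R^d$. Finite products of $H$ carry the Hilbert sum norm. Let $D\subset H$ be a Borel set, let $f,g_1,\dots,g_m\colon D\to H$ be Borel maps, and write $g=(g_1,\dots,g_m)$. The process $W$ is an $m$-dimensional Brownian motion with respect to a filtration $(\F_t)$ satisfying the usual conditions. We put $h=T/N$, $t_n=nh$ and $L^+=\max\{L,0\}$.

\begin{assumption}[Coefficients]\label{ass:mono}
There is $L\in\R$ such that \eqref{mono} holds for all $x,y\in D$. For every $\lambda>0$ with $\lambda L\le1$, the map $u\mapsto u-\lambda f(u)$ takes $D$ onto $H$.
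\end{assumption}

The second condition says that the backward Euler equation is solvable. It follows from the first when $D=H=\R^d$ and $f$ is continuous.

\begin{assumption}[Exact solution]\label{ass:sol}
$X$ is a continuous adapted $H$-valued solution of \eqref{sde} with $X_t\in D$ for almost all $(t,\omega)$, and
\[
\E\|X_0\|^2+\int_0^T\E\big[\|f(X_t)\|^2+\|g(X_t)\|^2\big]\,\dd t<\infty .
\]
\end{assumption}

\begin{rem}\label{rem:milstein}
Take $H=\mathbb C\cong\R^2$, $m=1$, $f(x)=-(1+\mu^2/2)x$ and $g(x)=\mathrm i\mu x$. Then \eqref{mono} holds with $L=-2$ for every real $\mu$. One step of the double implicit Milstein method of \cite{Wa}, with parameters $\theta,\eta\in[0,1]$, multiplies the state by
\[
\frac{1-(1-\theta)h(1+\mu^2/2)-\eta h\mu^2/2+\mathrm i\mu\Delta W-\mu^2(\Delta W^2-h)/2}{1+\theta h(1+\mu^2/2)-\eta h\mu^2/2}.
\]
As $\mu\to\infty$, the second absolute moment of this factor tends to $((1-\theta+\eta)^2+2)/(\theta-\eta)^2\in[2,\infty]$. So for every $h,\theta,\eta$ there is an exponentially stable equation on which the method grows exponentially. This is essentially the Fourier mode calculation of \cite{Re}.
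\end{rem}

\subsection{Iterated integrals and cubature rules}

Let $B=(B^1,\dots,B^m)$ be a standard Brownian motion on $[0,1]$ and put $B^0_t=t$. For $j=0,\dots,m$ write $\J_jv(t)=\int_0^tv\,\dd B^j$. For words $\alpha$ in the letters $0,\dots,m$ define $I_\emptyset=1$ and $I_{\alpha j}=\J_jI_\alpha$. The weight $|\alpha|$ counts each letter $0$ twice and each other letter once. Let
\[
V_l=\operatorname{span}\{I_\alpha:|\alpha|\le l\}\subset L^2([0,1]\times\Omega),\qquad V_{-1}=\{0\}.
\]
The definition and It\^o's product rule give
\begin{equation}\label{grading}
\J_0V_l\subset V_{l+2},\qquad \J_jV_l\subset V_{l+1}\quad(j\ge1),\qquad V_i\cdot V_l\subset V_{i+l}.
\end{equation}

Fix an integer $k\ge1$, the \emph{degree} of the method. Let $n_k$ be the number of words with $|\alpha|\le2k$. Let $\nu$ be the law on $\R^{n_k}$ of $Z=(I_\alpha)_{|\alpha|\le2k}$ under $\dd t\otimes\mathbb P$. For $v=\sum c_\alpha I_\alpha\in V_{2k}$ put $v[z]=\sum c_\alpha z_\alpha$. A polynomial identity satisfied by $Z$ almost everywhere holds on all of $\supp\nu$. Hence, for $z\in\supp\nu$, the value $v[z]$ is well defined, and $(uv)[z]=u[z]v[z]$ if $u\in V_i$, $v\in V_l$ and $i+l\le2k$. Moreover $t[z]\in[0,1]$, where $t=I_0$.

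A \emph{rule} of degree $k$ consists of nodes $z^1,\dots,z^s\in\supp\nu$ and weights $w_i>0$ such that
\begin{equation}\label{cub}
\sum_{i=1}^sw_i\,v[z^i]=\int_0^1\E\,v(t)\,\dd t\qquad\text{for all }v\in V_{2k}.
\end{equation}
The rule is \emph{regular} if there is $c>0$ with $\nu\{z:|z-z^i|\le r\}\ge cr^{n_k}$ for all $i$ and all $r\in(0,1]$. A random rule is \emph{$K$-dominated} if
\begin{equation}\label{dom}
\E\sum_iw_i\phi(z^i)\le K\int\phi\,\dd\nu\qquad\text{for all Borel }\phi\ge0 .
\end{equation}
A random rule is drawn once, independently of $\F_T$, and is then used in every step. Stability statements hold for each realization. In error estimates, $\E$ includes the draw of the rule.

\begin{lem}\label{lem:rule}
For all $k$ and $m$ there is a $K$-dominated random rule of degree $k$ with at most $n_k$ nodes, where $K=K(k,m)$. Almost every realization is regular.
\end{lem}

\begin{proof}
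Condition \eqref{cub} says that $\sum w_iz^i=\bar z:=\int z\,\dd\nu$. The point $\bar z$ lies in the relative interior of the convex hull of $\supp\nu$. Otherwise some affine function would vanish at $\bar z$ and be nonnegative, but not identically zero, on $\supp\nu$, which is impossible since its mean is zero. So there are $s_0$ points of $\supp\nu$ whose convex hull contains $\bar z$ in its interior relative to the affine hull of $\supp\nu$. This property survives small perturbations of the points within $\supp\nu$. Therefore $s_0$ independent samples from $\nu$ have $\bar z$ in their convex hull with a probability $\pi_0>0$.

Repeat the sampling until this happens. Among the smallest subfamilies whose convex hull contains $\bar z$, take the first in a fixed order. It is affinely independent and lies in the hyperplane $z_\emptyset=1$, so it has at most $n_k$ points. Use the barycentric coordinates of $\bar z$ as weights. Since $0<w_i\le1$, \eqref{dom} holds with $K=s_0/\pi_0$.

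By the Besicovitch differentiation theorem \cite[Theorem 2.12]{Ma}, the ratio $r^{n_k}/\nu\{z:|z-z'|\le r\}$ has a finite limit as $r\to0$ for $\nu$-almost every $z'$. By \eqref{dom}, the nodes almost surely avoid the exceptional null set.
\end{proof}

\subsection{The schemes}

Fix a rule and equip $H^s$ with $\langle U,U'\rangle_w=\sum_iw_i\langle U_i,U_i'\rangle$. By \eqref{grading} and \eqref{cub}, evaluation at the nodes is an isometry from $V_k\otimes H$ into $H^s$. We identify $V_k\otimes H$ with its image. In particular, $x\in H$ also denotes the constant process and the vector $(x,\dots,x)$. We use the following orthogonal projections:
\begin{itemize}
\item $P$ and $P'$ project $H^s$ onto $V_k\otimes H$ and $V_{k-2}\otimes H$, respectively;
\item $Q$ projects $L^2([0,1]\times\Omega;H)$ onto $V_k\otimes H$;
\item $\Pi$ projects $L^2(\Omega;H)$ onto $S\otimes H$, where $S$ is a finite-dimensional space of square integrable functionals of $B$ that contains the constants.
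\end{itemize}
The space $S$ specifies the random input of the scheme. The main choice is
\[
S_\gamma=\operatorname{span}\{I_\alpha(1):|\alpha|\le2\gamma\},
\]
which is the input of the It\^o--Taylor scheme of order $\gamma$ \cite{KP}.

For $y=(F,G)$ with $F\in H^s$ and $G=(G_1,\dots,G_m)\in(H^s)^m$, define a process $\X_y$ and a vector $\A y\in H^s$ by
\begin{equation}\label{XA}
\X_y=\J_0PF+\sum_{j=1}^m\J_jPG_j,\qquad \A y=Q\X_y+\tfrac12(F-P'F).
\end{equation}
For $U\in D^s$ put $F(U)=(hf(U_i))_i$, $G_j(U)=(\sqrt h\,g_j(U_i))_i$ and $y(U)=(F(U),G(U))$. One step from $x\in H$ is given by
\begin{equation}\label{step}
U=x+\A y(U),\qquad \Psi(x,B)=x+\Pi\,\X_{y(U)}(1).
\end{equation}
With $B^n_t=h^{-1/2}(W_{t_n+th}-W_{t_n})$, the scheme is
\begin{equation}\label{scheme}
Y_0=X_0,\qquad Y_{n+1}=\Psi(Y_n,B^n).
\end{equation}
Since $\A$ acts through real matrices, this has the form \eqref{rk}. A concrete instance is displayed in \eqref{one} below.

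We record two direct consequences of \eqref{XA}. Write $\|y\|_w^2=\|F\|_w^2+\|G\|_w^2$. The It\^o isometry gives
\begin{equation}\label{bounds}
\E\|\X_y(t)\|^2\le2\|y\|_w^2\quad(0\le t\le1),\qquad\|\A y\|_w\le2\|y\|_w .
\end{equation}
If $a\in V_{k-2}\otimes H$ and $b_j\in V_{k-1}\otimes H$, then \eqref{grading} gives
\begin{equation}\label{exact}
\A(a,b)=\X_{(a,b)}=\J_0a+\sum_{j=1}^m\J_jb_j .
\end{equation}

\section{Solvability and mean-square stability of the schemes}\label{sec:stab}

In this section and the next, $C$ denotes constants that depend only on $k$ and $m$.

\begin{thm}[Mean-square B-stability]\label{thm:stab}
There are $\kappa,c_\star\in(0,1)$ and $C_\star<\infty$, depending only on $k$ and $m$, with the following property. Let Assumption \ref{ass:mono} hold, take any rule of degree $k$ and any $S$, and let $h>0$ satisfy $2Lh\le\kappa$. (This is no restriction if $L\le0$.)
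\begin{enumerate}
\item[(i)] For every $x\in H$ the stage equation in \eqref{step} has a unique solution $U\in D^s$, and $(U,y(U))$ is Lipschitz continuous in $x$. The solution is the limit of an iteration that uses $s$ decoupled backward Euler solves per sweep and converges linearly, at a rate depending only on $k$ and $m$.
\item[(ii)] For all $x,x'\in H$,
\[
\E\|\Psi(x,B)-\Psi(x',B)\|^2\le\Lambda\|x-x'\|^2,\qquad
\Lambda=\begin{cases}1+C_\star Lh,&L\ge0,\\ 1-c_\star\min\{1,|L|h\},&L<0.\end{cases}
\]
\end{enumerate}
\end{thm}

The proof rests on three lemmas. The first is the stochastic counterpart of algebraic stability.

\begin{lem}\label{lem:energy}
For all $x\in H$ and $y=(F,G)$, with $U=x+\A y$,
\begin{equation}\label{energy}
\E\|x+\X_y(1)\|^2+\|F-P'F\|_w^2+\|G-PG\|_w^2=\|x\|^2+2\langle U,F\rangle_w+\|G\|_w^2 .
\end{equation}
\end{lem}

\begin{proof}
By It\^o's formula, with inner products in $L^2([0,1]\times\Omega)$,
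\[
\E\|x+\X_y(1)\|^2=\|x\|^2+2\langle x+\X_y,PF\rangle_{L^2}+\|PG\|_{L^2}^2 .
\]
Here $\|PG\|_{L^2}^2=\|G\|_w^2-\|G-PG\|_w^2$. Since $PF$ and $x+Q\X_y$ belong to $V_k\otimes H$,
\[
\langle x+\X_y,PF\rangle_{L^2}=\langle x+Q\X_y,PF\rangle_{L^2}=\langle x+Q\X_y,F\rangle_w=\langle U,F\rangle_w-\tfrac12\|F-P'F\|_w^2 .\qedhere
\]
\end{proof}

For $x=0$ the identity shows that $2\langle\A y,F\rangle_w+\|G\|_w^2\ge0$. This form may be degenerate, but a small change of the weights makes it definite. For $\epsilon\in(0,1]$ put
\[
\langle U,U'\rangle_*=\sum_iw_i\big(1+\epsilon(1-t[z^i])\big)\langle U_i,U_i'\rangle ,\qquad\text{so that}\qquad\|\cdot\|_w^2\le\|\cdot\|_*^2\le2\|\cdot\|_w^2 .
\]

\begin{lem}\label{lem:coercive}
There are $\epsilon,c_0\in(0,1]$, depending only on $k$ and $m$, such that for every rule and all $y=(F,G)$,
\[
2\langle\A y,F\rangle_*+\|G\|_*^2\ge c_0\|y\|_*^2 .
\]
\end{lem}

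\begin{proof}
After expansion in an orthonormal basis of $H$ we may assume $H=\R$. The left side equals $q_0(y)+\epsilon q_1(y)$, where
\[
q_0(y)=2\langle\A y,F\rangle_w+\|G\|_w^2,\qquad q_1(y)=\sum_iw_i(1-t[z^i])\big(2(\A y)_iF_i+|G_i|^2\big).
\]
Let
\[
\mathcal N=\{(a,b)\in V_{k-2}\times V_k^m:\ \X_{(a,b)}(1)=0\}.
\]

\emph{Step 1: $q_0$ controls the distance to $\mathcal N$.} By \eqref{energy}, $q_0(y)=q_0(Py)+\|y-Py\|_w^2$, where $P$ acts on each component. On $V_k^{m+1}$ we have $q_0(a,b)=\E\X_{(a,b)}(1)^2+\|a-P'a\|_{L^2}^2$. This is a nonnegative form on a finite-dimensional space. It does not depend on the rule, and its kernel is $\mathcal N$. Hence
\begin{equation}\label{q0}
q_0(y)\ge c_1\dist_w(y,\mathcal N)^2,\qquad c_1=c_1(k,m)>0 .
\end{equation}

\emph{Step 2: $q_1$ is positive on $\mathcal N$.} Let $(a,b)\in\mathcal N$ and $\X=\X_{(a,b)}$. We first show that $b_j\in V_{k-1}$. The variable $\J_0a(1)$ is a linear combination of the $I_\alpha(1)$ with $|\alpha|\le k$. If $\alpha$ consists of zeros, $I_\alpha(1)$ is constant. Otherwise $\alpha=\beta j0^r$ with $j\ge1$ and $r\ge0$, and
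\[
I_\alpha(1)=\int_0^1\frac{(1-t)^r}{r!}I_\beta(t)\,\dd B^j_t ,
\]
with an integrand in $V_{|\beta|+2r}\subset V_{k-1}$. Thus $\J_0a(1)$ is a constant plus $\sum_j\J_j\tilde b_j(1)$, with $\tilde b_j\in V_{k-1}$. Since $\X(1)=0$, the It\^o isometry forces $b_j=-\tilde b_j$.

Now \eqref{exact} gives $\A(a,b)=\X\in V_k$, and $(1-t)(2a\X+|b|^2)\in V_{2k}$ by \eqref{grading}. By \eqref{cub} and It\^o's formula,
\[
q_1(a,b)=\int_0^1(1-t)\frac{\dd}{\dd t}\E\X(t)^2\,\dd t=\int_0^1\E\X(t)^2\,\dd t .
\]
This vanishes only if $\X\equiv0$, that is, only if $(a,b)=0$. It does not depend on the rule, so $q_1\ge c_2\|\cdot\|_w^2$ on $\mathcal N$ with $c_2=c_2(k,m)>0$.

\emph{Step 3.} Write $y=y_1+y_2$ with $y_1\in\mathcal N$ and $y_2\perp_w\mathcal N$. By \eqref{bounds}, the symmetric bilinear form of $q_1$ has norm at most $5$. Therefore
\[
q_1(y)\ge c_2\|y_1\|_w^2-10\|y_1\|_w\|y_2\|_w-5\|y_2\|_w^2\ge\tfrac{c_2}2\|y_1\|_w^2-\big(\tfrac{50}{c_2}+5\big)\|y_2\|_w^2 .
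\]
Choose $\epsilon\in(0,1]$ with $\epsilon(50/c_2+5)\le c_1/2$ and use \eqref{q0}.
\end{proof}

We fix this $\epsilon$ and put $\kappa=c_0/10$. For $U\in D^s$ let
\[
\RR(U)=U-\A y(U),\qquad\zeta(U)=\kappa U-F(U).
\]
The stage equation reads $\RR(U)=x$. We write $\delta$ for the difference of a quantity at two points $U,U'\in D^s$.

\begin{lem}\label{lem:pert}
Let \eqref{mono} hold on $D$ and let $2Lh\le\kappa$. Put $\Delta^2=\|\delta U\|_*^2+\|\delta y\|_*^2$. Then
\begin{equation}\label{key}
\langle\delta\RR,\delta\zeta\rangle_*\ge\tfrac\kappa4\Delta^2,\qquad\Delta\le C\|\delta\RR\|_*,\qquad\Delta\le C\|\delta\zeta\|_* .
\end{equation}
\end{lem}

\begin{proof}
We have
\[
\langle\delta\RR,\delta\zeta\rangle_*=\big(\kappa\|\delta U\|_*^2-\kappa\langle\A\delta y,\delta U\rangle_*\big)+\big(\langle\A\delta y,\delta F\rangle_*-\langle\delta U,\delta F\rangle_*\big).
\]
By \eqref{bounds}, $\|\A\delta y\|_*^2\le8\|\delta y\|_*^2$. So the first bracket is at least $\frac\kappa2\|\delta U\|_*^2-4\kappa\|\delta y\|_*^2$. Applying \eqref{mono} at each stage gives
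\[
-\langle\delta U,\delta F\rangle_*\ge\tfrac12\|\delta G\|_*^2-\tfrac{Lh}2\|\delta U\|_*^2 .
\]
By Lemma \ref{lem:coercive}, the second bracket is therefore at least $5\kappa\|\delta y\|_*^2-\frac\kappa4\|\delta U\|_*^2$. This proves the first inequality. The other two follow from it, since $\|\delta\zeta\|_*\le\sqrt2\Delta$ and $\|\delta\RR\|_*\le3\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
(i) We use the change of variables of Minty \cite{Mi}. The $i$th component of $\zeta(U)$ is $\kappa(U_i-\frac h\kappa f(U_i))$. By Assumption \ref{ass:mono} and \eqref{key}, $\zeta\colon D^s\to H^s$ is a bijection, and evaluating $\zeta^{-1}$ amounts to $s$ backward Euler solves. By \eqref{key} and the last two bounds in its proof, $\RR\circ\zeta^{-1}$ is strongly monotone on $(H^s,\|\cdot\|_*)$ with constant $\kappa/8$, and Lipschitz continuous with a constant $C_1=C_1(k,m)\ge1$. Hence
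\[
v\longmapsto v-\frac{\kappa}{8C_1^2}\big(\RR(\zeta^{-1}v)-x\big)
\]
is a contraction with factor $(1-\kappa^2/(64C_1^2))^{1/2}$. Its fixed point gives the unique solution. Lipschitz dependence on $x$ follows from \eqref{key}.

(ii) Let $U,U'$ be the stages for $x,x'$, and put $\delta x=x-x'$. Then $\delta U=\delta x+\A\delta y$ and $\delta\Psi=\Pi(\delta x+\X_{\delta y}(1))$. Lemma \ref{lem:energy} and \eqref{mono} give
\begin{equation}\label{dissip}
\E\|\delta\Psi\|^2+\|\delta F-P'\delta F\|_w^2\le\|\delta x\|^2+2\langle\delta U,\delta F\rangle_w+\|\delta G\|_w^2\le\|\delta x\|^2+Lh\|\delta U\|_w^2 .
\end{equation}
For $L\ge0$ we conclude with $\|\delta U\|_w\le C\|\delta x\|$.

Let $L<0$. Let $\psi\in V_k$ be the polynomial in $t$ of degree at most $\lfloor k/2\rfloor$ such that $\int_0^1\psi q\,\dd t=q(0)$ for all polynomials $q$ of degree at most $\lfloor k/2\rfloor$. Stochastic integrals have mean zero, and $\E\J_0P'\delta F(t)$ is such a polynomial and vanishes at $0$. Pairing $\delta U=\delta x+\A\delta y$ with $\psi$ therefore gives
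\[
\sum_iw_i\psi[z^i]\,\delta U_i=\delta x+\int_0^1\psi(t)\,\E\big[\J_0(P-P')\delta F(t)\big]\,\dd t+\tfrac12\sum_iw_i\psi[z^i](\delta F-P'\delta F)_i .
\]
As $\|(P-P')\delta F\|_w\le\|\delta F-P'\delta F\|_w$, we obtain
\[
c_\star\|\delta x\|^2\le\|\delta U\|_w^2+\|\delta F-P'\delta F\|_w^2,\qquad c_\star=\big(4\|\psi\|_{L^2}^2\big)^{-1}\le\tfrac14 .
\]
Inserting this in \eqref{dissip} completes the proof.
\end{proof}

\begin{rem}
Theorem \ref{thm:stab} holds for every $S$. One may, for example, take polynomials in finitely many Fourier coefficients of $B$. Such a truncation of the L\'evy areas affects accuracy, but not stability.
\end{rem}

\section{Upper mean-square error bounds for the schemes}\label{sec:err}

Write $I^n_\alpha$ for the iterated integrals of $B^n$. Let $\mathcal V^n_l$ be the space of processes $\sum_{|\alpha|\le l}c_\alpha I^n_\alpha$ with coefficients $c_\alpha\in L^2(\Omega,\F_{t_n};H)$. Let $\Pi_n$ be the orthogonal projection of $L^2(\Omega;H)$ onto the linear combinations of the $\chi(B^n)$, $\chi\in S$, with coefficients in the same space. Define
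\begin{align}
\sigma_n^2&=\E\|X_{t_{n+1}}-\Pi_nX_{t_{n+1}}\|^2,\notag\\
\varepsilon_n^2&=\inf_{a\in\mathcal V^n_{k-2},\ b\in(\mathcal V^n_{k-1})^m}\int_0^1\E\Big[\|hf(X_{t_n+th})-a(t)\|^2+\|\sqrt h\,g(X_{t_n+th})-b(t)\|^2\Big]\dd t.\label{eps}
\end{align}
Both are best approximation errors along the exact solution. The first comes from the choice of random input and the second from the degree. Put $e_n=X_{t_n}-Y_n$.

\begin{thm}[Error bounds]\label{thm:err}
Let Assumptions \ref{ass:mono} and \ref{ass:sol} hold and let $2Lh\le\kappa$. Suppose that either
\begin{enumerate}
\item[(a)] the rule is random and $K$-dominated, or
\item[(b)] the rule is arbitrary, $D$ is an affine subspace and $f,g$ are affine. In this case put $K=1$.
\end{enumerate}
Then
\[
\max_{n\le N}\E\|e_n\|^2\le Ce^{CL^+T}\sum_{n=0}^{N-1}\big(\sigma_n^2+KN\varepsilon_n^2\big).
\]
If $L<0$ and $\vartheta=\min\{1,|L|h\}$, then also
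\[
\max_{n\le N}\E\|e_n\|^2\le C\max_{n<N}\big(\vartheta^{-1}\sigma_n^2+K\vartheta^{-2}\varepsilon_n^2\big).
\]
\end{thm}

The next two lemmas hold for every rule, under the assumptions in the first sentence of the theorem. Put $d_n=\Pi_nX_{t_{n+1}}-\Psi(X_{t_n},B^n)$.

\begin{lem}\label{lem:global}
Both bounds of Theorem \ref{thm:err} hold with $K\varepsilon_n^2$ replaced by $\E\|d_n\|^2$.
\end{lem}

\begin{proof}
Fix the rule. By Theorem \ref{thm:stab}, $Y_{n+1}$ is square integrable and lies in the range of $\Pi_n$. Hence
\[
\E\|e_{n+1}\|^2=\sigma_n^2+\E\|d_n+\Psi(X_{t_n},B^n)-\Psi(Y_n,B^n)\|^2 .
\]
Since $B^n$ is independent of $\F_{t_n}$, Theorem \ref{thm:stab}(ii) gives, for every $\tau\in(0,1]$,
\[
\E\|e_{n+1}\|^2\le(1+\tau)\Lambda\,\E\|e_n\|^2+\sigma_n^2+2\tau^{-1}\E\|d_n\|^2 .
\]
As $\Lambda$ does not depend on the rule, this inequality can be averaged over a random rule. For the first bound take $\tau=1/N$ and iterate from $e_0=0$. For the second take $\tau=c_\star\vartheta/2$, so that $(1+\tau)\Lambda\le1-\tau$.
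\end{proof}

In the deterministic theory, the stages are compared with the exact solution at the nodes. Here the nodes are fixed points of $\R^{n_k}$, at which the exact solution has no value. We measure consistency instead by the distance to the graph
\[
\Gamma=\{(u,hf(u),\sqrt h\,g(u)):u\in D\}\subset H^{m+2}.
\]
The distance function is $1$-Lipschitz however stiff the equation is.

Let $a\in\mathcal V^n_{k-2}$ and $b\in(\mathcal V^n_{k-1})^m$. With integrals taken against $B^n$, define
\begin{equation}\label{vrho}
\begin{gathered}
v=X_{t_n}+\J_0a+\sum_{j=1}^m\J_jb_j\in\mathcal V^n_k,\qquad\rho(z)=\dist\big((v,a,b)[z],\Gamma\big),\\
R(t)=\big(X_{t_n+th},\,hf(X_{t_n+th}),\,\sqrt h\,g(X_{t_n+th})\big)-(v,a,b)(t).
\end{gathered}
\end{equation}
Thus $\rho$ is an $\F_{t_n}$-measurable random function of $z$.

\begin{lem}\label{lem:local}
For every $p\ge2$,
\begin{align}
\E\|d_n\|^2&\le2\,\E\|X_{t_{n+1}}-v(1)\|^2+C\,\E\sum_iw_i\rho(z^i)^2,\label{loc1}\\
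\E\int\rho^p\,\dd\nu&\le\int_0^1\E\|R(t)\|^p\,\dd t.\label{loc2}
\end{align}
\end{lem}

\begin{proof}
Fix the rule and freeze the $\F_{t_n}$-measurable quantities, namely $x=X_{t_n}$ and the coefficients of $a$ and $b$. By \eqref{exact}, $v=x+\A(a,b)$ in $H^s$. Take any $U'\in D^s$ and put
\[
\varrho^2=\|U'-v\|_w^2+\|y(U')-(a,b)\|_w^2 .
\]
Then $\RR(U')-x=U'-v-\A(y(U')-(a,b))$ has $w$-norm at most $3\varrho$. Let $U$ be the stages for $x$. By \eqref{key}, $\|y(U)-y(U')\|_w\le C\varrho$, and so $\|y(U)-(a,b)\|_w\le C\varrho$. The components of $U'$ can be chosen separately, so the infimum of $\varrho^2$ is $\sum_iw_i\rho(z^i)^2$. Now
\[
\Psi(x,B)-\Pi v(1)=\Pi\,\X_{y(U)-(a,b)}(1),
\]
and \eqref{bounds} shows that this has second moment at most $C\sum_iw_i\rho(z^i)^2$. Integrate over the frozen quantities and use that $\Pi_n$ is a contraction. This gives \eqref{loc1}.

The vector $(I^n_\alpha(t))_{|\alpha|\le2k}$ is independent of $\F_{t_n}$ and has law $\nu$ when $t$ is uniform on $[0,1]$. Hence
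\[
\E\int\rho^p\,\dd\nu=\int_0^1\E\,\dist\big((v,a,b)(t),\Gamma\big)^p\,\dd t .
\]
Since $(v,a,b)(t)+R(t)\in\Gamma$ almost everywhere, \eqref{loc2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:err}]
Let $\eta^2$ be the integral in \eqref{eps} for given $a$ and $b$. By \eqref{sde} and the It\^o isometry, $\E\|X_{t_n+th}-v(t)\|^2\le2\eta^2$ for all $t\in[0,1]$. So \eqref{loc2} gives $\E\int\rho^2\,\dd\nu\le3\eta^2$.

In case (a), the rule is independent of $\rho$, and \eqref{dom} gives $\E\sum_iw_i\rho(z^i)^2\le3K\eta^2$. Here $K\ge1$, as one sees by taking $\phi=1$ in \eqref{dom}.

In case (b), $\Gamma$ is an affine subspace, so $\dist(\cdot,\Gamma)$ is the norm of a continuous affine map. For each $\omega$, the function $\rho^2$ is then the squared norm of an element of $V_k\otimes H^{m+2}$. It belongs to $V_{2k}$, and \eqref{cub} integrates it exactly. The same bound follows with $K=1$.

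Taking the infimum over $a$ and $b$ in \eqref{loc1} gives $\E\|d_n\|^2\le CK\varepsilon_n^2$. Lemma \ref{lem:global} completes the proof.
\end{proof}

\section{Mean-square convergence rates}\label{sec:rate}

\subsection{B-convergence of arbitrary order}

We measure the smoothness of the exact solution by its It\^o derivatives. Put $W^0_t=t$.

\begin{assumption}[Regularity of degree $k$ in $L^p$]\label{ass:reg}
There are progressively measurable $H$-valued processes $X^\alpha$, $|\alpha|\le k+2$, with $X^\emptyset=X$, $X^0=f(X)$ and $X^j=g_j(X)$, such that
\[
\dd X^\alpha_t=\sum_{j=0}^mX^{j\alpha}_t\,\dd W^j_t\quad(|\alpha|\le k),\qquad
M:=\max_{1\le|\alpha|\le k+2}\ \sup_{t\le T}\|X^\alpha_t\|_{L^p(\Omega;H)}<\infty .
\]
\end{assumption}

If $f$ and $g$ are smooth on an open subset of $\R^d$ containing the paths of $X$, the $X^\alpha$ are the usual It\^o--Taylor coefficient functions evaluated at $X$. In particular, the assumption holds for smooth coefficients on $\R^d$ with polynomially growing derivatives whenever $X$ has enough moments. For $g=0$, the nonzero $X^\alpha$ are the time derivatives of $X$, as in deterministic B-convergence.

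\begin{thm}[B-convergence]\label{thm:rate}
Let $\gamma\in\frac12\N$ and $S\supset S_\gamma$. Choose one of the following:
\begin{enumerate}
\item[(a)] $k=2\gamma+1$, $p=2$, and a $K$-dominated random rule;
\item[(b)] $k=2\gamma+1$, $p=2$, and any rule, provided $D$, $f$ and $g$ are affine;
\item[(c)] $k=2\gamma+2$, $p=kn_k$, and a fixed regular rule.
\end{enumerate}
Let Assumptions \ref{ass:mono}, \ref{ass:sol} and \ref{ass:reg} hold, with $h\le1$ and $2Lh\le\kappa$. Then
\begin{equation}\label{rate}
\max_{n\le N}\|X_{t_n}-Y_n\|_{L^2(\Omega;H)}\le C(1+T)e^{CL^+T}M\,h^\gamma .
\end{equation}
If $L<0$, the right side can be replaced by $C(1+|L|^{-1})Mh^\gamma$. The constant $C$ depends only on $\gamma$ and $m$, together with $K$ in case (a) and the rule in case (c).
\end{thm}

By Lemma \ref{lem:rule}, rules as in (a) and (c) exist for all $\gamma$ and $m$. Case (c) gives a single method with deterministic stage coefficients that works for the whole class of equations. Randomizing the rule lowers the required integrability to $p=2$.

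\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $\beta$ be a word and $r\ge0$ an integer with $|\beta|+r\le k$. Repeated use of Assumption \ref{ass:reg} gives the It\^o--Taylor expansion
\begin{equation}\label{taylor}
\Big\|X^\beta_{t_n+th}-\sum_{|\alpha|\le r}h^{|\alpha|/2}X^{\alpha\beta}_{t_n}I^n_\alpha(t)\Big\|_{L^p}\le CMh^{(r+1)/2},\qquad0\le t\le1 .
\end{equation}
Indeed, the remainder is a finite sum of iterated integrals, indexed by the words $j\alpha$ with $|\alpha|\le r<|j\alpha|$, with innermost integrand $X^{j\alpha\beta}$. By the Minkowski and Burkholder--Davis--Gundy inequalities, each has $L^p$ norm at most $CMh^{|j\alpha|/2}$.

With $\beta=\emptyset$ and $r=2\gamma$, we obtain $\sigma_n\le CMh^{\gamma+1/2}$. Next choose
\[
a=h\sum_{|\alpha|\le k-2}h^{|\alpha|/2}X^{\alpha0}_{t_n}I^n_\alpha,\qquad
b_j=\sqrt h\sum_{|\alpha|\le k-1}h^{|\alpha|/2}X^{\alpha j}_{t_n}I^n_\alpha .
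\]
Then $v$ in \eqref{vrho} is the expansion of $X$ of degree $k$, and \eqref{taylor} gives
\begin{equation}\label{Rbound}
\|X_{t_{n+1}}-v(1)\|_{L^p}+\sup_{t\le1}\|R(t)\|_{L^p}\le CMh^{(k+1)/2}.
\end{equation}
In cases (a) and (b) it follows that $\varepsilon_n\le CMh^{\gamma+1}$, and Theorem \ref{thm:err} gives \eqref{rate}. For $L<0$ use in addition $\vartheta\ge h\min\{1,|L|\}$.

Consider case (c). Apart from the constant term of $v$, all coefficients of $(v,a,b)$ have $L^2$ norm at most $M\sqrt h$. So $\rho$ is Lipschitz continuous on $\supp\nu$, with a random constant $\ell$ satisfying $\|\ell\|_{L^2}\le CM\sqrt h$. Average $\rho$ with respect to $\nu$ over the ball of radius $r\le1$ around $z^i$. Regularity of the rule and H\"older's inequality give
\[
\rho(z^i)\le\ell r+Cr^{-n_k/p}\Big(\int\rho^p\,\dd\nu\Big)^{1/p}.
\]
Take $r=h^{k/2}$, so that $r^{-n_k/p}=h^{-1/2}$. By \eqref{loc2} and \eqref{Rbound},
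\[
\|\rho(z^i)\|_{L^2(\Omega)}\le CMh^{k/2}=CMh^{\gamma+1}.
\]
Hence $\|d_n\|_{L^2}\le CMh^{\gamma+1}$ by \eqref{loc1}, and Lemma \ref{lem:global} applies.
\end{proof}

\subsection{An example: a B-stable scheme of Milstein type}

Take $k=1$ and $S=S_1$. Use $2m$ nodes of equal weight, given by
\[
t=\tfrac12,\qquad(B^1,\dots,B^m)=\pm\sqrt{m/2}\;\mathbf e_l,\qquad I_{ij}=\tfrac12(B^iB^j-\delta_{ij}t),\qquad l=1,\dots,m,
\]
where $\mathbf e_l$ is the $l$th unit vector. These nodes correspond to straight paths, so they lie in $\supp\nu$ by the Stroock--Varadhan support theorem. They integrate $1$, $t$, $B^j$ and $I_{ij}$ exactly, so they form a rule of degree $1$.

Denote the stages by $U_l^\pm$. For $\phi\in\{f,g_1,\dots,g_m\}$ put
\[
\bar\phi=\frac1{2m}\sum_{l=1}^m\big(\phi(U_l^+)+\phi(U_l^-)\big),\qquad\partial_l\phi=\frac{\phi(U_l^+)-\phi(U_l^-)}{\sqrt{2mh}} .
\]
The projection $P$ maps the stage values of $\phi$ to $\bar\phi+\sqrt h\sum_l(\partial_l\phi)B^l$, and $P'=0$. For $l,j\ge1$ we have $Qt=\frac12$, $QI_{l0}=\frac13B^l$, $QI_{lj}=0$ and $\Pi I_{l0}(1)=\frac12B^l_1$. So the scheme reads
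\begin{equation}\label{one}
\begin{split}
U_l^\pm&=Y_n+\tfrac h2\bar f+\tfrac h2f(U_l^\pm)\pm\sqrt{mh/2}\,\big(\bar g_l+\tfrac h3\partial_lf\big),\\
Y_{n+1}&=Y_n+h\bar f+\sum_{j=1}^m\big(\bar g_j+\tfrac h2\partial_jf\big)\Delta W^j_n+\sum_{l,j=1}^m\partial_lg_j\int_{t_n}^{t_{n+1}}(W^l_t-W^l_{t_n})\,\dd W^j_t ,
\end{split}
\end{equation}
where $\Delta W_n=W_{t_{n+1}}-W_{t_n}$. By Theorem \ref{thm:stab} it is mean-square B-stable. Its degree is too low for Theorem \ref{thm:rate}, but it has order one in the classical sense.

\begin{thm}\label{thm:one}
Let $D=H=\R^d$, and let $f,g$ be $C^2$ with polynomially growing second derivatives. Suppose that, for some $q>2$,
\[
2\langle x-y,f(x)-f(y)\rangle+(q-1)\|g(x)-g(y)\|^2\le L\|x-y\|^2,\qquad x,y\in\R^d .
\]
There is an exponent $p$, depending only on the degree of growth, such that if $\sup_{t\le T}\E\|X_t\|^p<\infty$, then the scheme \eqref{one} satisfies $\max_{n\le N}\|e_n\|_{L^2}\le Ch$ whenever $h\le1$ and $2Lh\le\kappa$. Here $C$ is independent of $h$.
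\end{thm}

\begin{proof}
Write $O(h^r)$ for a quantity bounded by $Ch^r$ times a power of $1+\|x\|$. Suppose that stage values satisfy
\begin{equation}\label{near}
U_l^\pm=x\pm\sqrt{mh/2}\,g_l(x)+O(h).
\end{equation}
Then Taylor's formula gives
\begin{equation}\label{diffq}
\bar\phi=\phi(x)+O(h),\qquad\partial_l\phi=\phi'(x)g_l(x)+O(h^{1/2}).
\end{equation}
Apply this first to the vector $U'$ with components $x\pm\sqrt{mh/2}\,g_l(x)$. It shows that $\RR(U')-x=O(h)$. By \eqref{key}, the true stages for $x$ satisfy \eqref{near}, and hence \eqref{diffq}. So one step of \eqref{one} differs from one explicit Milstein step by a random vector with mean $O(h^2)$ and $L^2$ norm $O(h^{3/2})$.

The local error of the Milstein step obeys the same two bounds, by It\^o's formula for $f(X)$ and $g_j(X)$ and the moment assumption. Therefore $\ell_n=X_{t_{n+1}}-\Psi(X_{t_n},B^n)$ satisfies
\[
\E\|\ell_n\|^2\le Ch^3,\qquad\E\|\E(\ell_n|\F_{t_n})\|^2\le Ch^4 .
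\]

Let $\delta\Psi=\Psi(X_{t_n},B^n)-\Psi(Y_n,B^n)$, so that $e_{n+1}=\delta\Psi+\ell_n$. The first inequality in \eqref{dissip}, with $P'=0$, and the monotonicity assumption give
\[
\E\big[\|\delta\Psi\|^2+\|\delta F\|_w^2+(q-2)\|\delta G\|_w^2\big]\le(1+Ch)\,\E\|e_n\|^2 .
\]
By \eqref{bounds}, $\E\|\delta\Psi-e_n\|^2\le2\,\E\|\delta y\|_w^2$. With $\tau=\frac12\min\{1,q-2\}$ it follows that
\[
\E\|\delta\Psi\|^2+\tau\,\E\|\delta\Psi-e_n\|^2\le(1+Ch)\,\E\|e_n\|^2 .
\]
Since $e_n$ is $\F_{t_n}$-measurable,
\[
2\,\E\langle\delta\Psi,\ell_n\rangle\le h\,\E\|e_n\|^2+h^{-1}\E\|\E(\ell_n|\F_{t_n})\|^2+\tau\,\E\|\delta\Psi-e_n\|^2+\tau^{-1}\E\|\ell_n\|^2 .
\]
Adding these bounds gives $\E\|e_{n+1}\|^2\le(1+Ch)\E\|e_n\|^2+Ch^3$, and the claim follows by iteration.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Positive approximations of any order for three scalar models}

Consider the $\frac32$-volatility model, the Lotka--Volterra model and the A\"it-Sahalia model, which are the three applications in \cite{Wa}:
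\begin{align}
\dd X_t&=X_t(c_1-c_2X_t)\,\dd t+c_3X_t^{3/2}\,\dd W_t,\label{m1}\\
\dd X_t&=X_t(c_1-c_2X_t)\,\dd t+c_3X_t\,\dd W_t,\label{m2}\\
\dd X_t&=(c_{-1}X_t^{-1}-c_0+c_1X_t-c_2X_t^r)\,\dd t+c_3X_t^\varrho\,\dd W_t.\label{m3}
\end{align}
All $c_i$ are positive, $r,\varrho>1$, and $X_0>0$ is deterministic. The solutions are global and positive; see \cite{Wa,SMHP}. For \eqref{m1} and \eqref{m2} we take $D=\R$, extending $x^2$ and $x^{3/2}$ by zero to $x<0$. For \eqref{m3} we take $D=(0,\infty)$.

\begin{cor}
Let $\gamma\in\frac12\N$. Assume $c_2/c_3^2\ge\gamma+2$ for \eqref{m1}, and $r+1>2\varrho$ for \eqref{m3}. No condition is needed for \eqref{m2}. Then, for small $h$, the scheme of Theorem \ref{thm:rate}(a) yields positive approximations $\max\{Y_n,h^\gamma\}$ with
\[
\max_{n\le N}\|X_{t_n}-\max\{Y_n,h^\gamma\}\|_{L^2}\le Ch^\gamma .
\]
\end{cor}

\begin{proof}
In each case $f$ and $g$ are $C^1$ on $D$, and $2f'+(g')^2$ is bounded above. For \eqref{m1} it equals $2c_1-(4c_2-\frac94c_3^2)x^+$. By the Cauchy--Schwarz inequality this gives \eqref{mono}. For \eqref{m3}, $u-\lambda f(u)$ tends to $-\infty$ at $0$ and to $+\infty$ at infinity. So Assumption \ref{ass:mono} holds in all three cases.

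By It\^o's formula, each $X^\alpha$ is a finite linear combination of powers of $X$. For \eqref{m3}, all positive and negative moments of $X$ are bounded on $[0,T]$ \cite[Lemma 2.1]{SMHP}. For \eqref{m2}, only positive powers occur, and all positive moments are bounded. For \eqref{m1}, the exponents lie in $[1,1+|\alpha|/2]$ with $|\alpha|\le2\gamma+3$, so moments of order $2\gamma+5$ suffice. These are bounded because $xf(x)+\frac{p-1}2g(x)^2\le c_1x^2$ for $p\le1+2c_2/c_3^2$.

Theorem \ref{thm:rate}(a) now applies. As $X>0$, taking the maximum with $h^\gamma$ adds at most $h^\gamma$ to the error.
\end{proof}

The condition for \eqref{m1} is only sufficient. For $\gamma=1$, the scheme in \cite{Wa} needs only $c_2/c_3^2\ge\frac52$.

\subsection{A parabolic equation with transport noise}

Let $v_1,\dots,v_m$ be smooth divergence-free vector fields on $\R^d$, bounded together with all their derivatives, and put $\mathcal B_j=v_j\cdot\nabla$. These operators need not commute. For $\lambda\in(0,1]$ and a deterministic $u_0\in\bigcap_rH^r(\R^d)$, consider
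\begin{equation}\label{spde}
\dd u=\Big(\lambda\Delta u+\tfrac12\sum_{j=1}^m\mathcal B_j^2u\Big)\dd t+\sum_{j=1}^m\mathcal B_ju\,\dd W^j_t .
\end{equation}

\begin{cor}
Let $\gamma\in\frac12\N$, $S=S_\gamma$, and take any rule of degree $2\gamma+1$. Applied to \eqref{spde} in $H=L^2(\R^d)$, the scheme satisfies $\E\|Y_{n+1}\|^2\le\E\|Y_n\|^2$ for every $h>0$. For $h\le1$,
\[
\max_{n\le N}\|u(t_n)-Y_n\|_{L^2(\Omega;H)}\le Ch^\gamma ,
\]
with $C$ independent of $\lambda$.
\end{cor}

\begin{proof}
Take $D=H^2(\R^d)$. The $\mathcal B_j$ are skew-symmetric, so
\[
2\langle u,f(u)\rangle+\|g(u)\|^2=-2\lambda\|\nabla u\|^2\le0 .
\]
The range condition follows from the Lax--Milgram lemma and elliptic regularity. Thus Assumption \ref{ass:mono} holds with $L=0$. Since $\Psi(0,B)=0$, Theorem \ref{thm:stab} gives the first claim.

Equation \eqref{spde} satisfies the degenerate stochastic parabolicity condition, and its coefficients have derivatives bounded uniformly in $\lambda$. By the Sobolev estimates for such equations \cite{GGK}, $\sup_{t\le T}\E\|u(t)\|_{H^r}^2\le C_r\|u_0\|_{H^r}^2$ for every $r\in\N$, with $C_r$ independent of $\lambda$. Each $X^\alpha$ is a differential operator of order at most $|\alpha|$ applied to $u$. So $M$ is bounded uniformly in $\lambda$, and Theorem \ref{thm:rate}(b) applies.
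\end{proof}

\section{Conclusion}

Unconditional mean-square contractivity places no bound on the strong order of Runge--Kutta methods for It\^o SDEs. Under the coupled monotonicity condition, there are methods of every order that are B-stable and B-convergent, and their stage equations can be solved at a rate independent of stiffness.

The construction has costs. Our bound $n_k$ on the number of stages grows exponentially with the order, and we have not tried to minimize it. The schemes need the same iterated integrals as It\^o--Taylor schemes, and we have not studied the cost of simulating them or carried out numerical tests. The smallest number of stages for a given order, and error bounds in $L^p$ for $p>2$, are left open.

\end{document}
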